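\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for eventual cone invariance]{Eventual cone invariance: short proofs and examples in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	For matrix semigroups on a finite-dimensional space ordered by a proper cone,
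	Glück and Hölz proved that weak, individual and uniform eventual positivity
	are equivalent and amount to a spectral condition.
	We give a short, self-contained proof of this theorem
	and of the Perron--Frobenius theorem on which it rests.
	One normalized limit produces the left and the right eigenvector together,
	and one boundary argument yields dominance, geometric simplicity and algebraic simplicity.

	The same authors separated the three corresponding notions of eventual nonnegativity
	by examples in dimensions $4$ and $16$.
	We obtain both separations from one family of nilpotent $3 \times 3$ matrices.
	This dimension is optimal, which answers two questions that they left open.
\end{abstract}

\maketitle

\section{Introduction and main concepts}

Throughout, $X \neq \{0\}$ is a real vector space of finite dimension,
$X_+ \subseteq X$ is a closed cone with non-empty interior,
$X'_+$ is its dual cone, and $A\colon X \to X$ is linear.
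Solutions of $\dot x = Ax$ that start in $X_+$ may leave the cone and return to it for good later on.
For the standard cone of $\R^d$ this behaviour was investigated by Noutsos and Tsatsomeros~\cite{NT},
and for general cones by Kasigwa and Tsatsomeros~\cite{KT} and by Sootla~\cite{Sootla}.
Glück and Hölz~\cite{GH} noticed that, for general cones,
it matters on which data the time of return may depend.

\subsection*{Versions of eventual nonnegativity and positivity}

We use the terminology of~\cite{GH}.

\begin{definition}
	Consider the inequality
	\begin{equation}
		\label{eq:def}
		\pair{x'}{e^{tA}x} \ge 0 \qquad \text{for all } t \ge t_0 .
	\end{equation}
	Suppose that for all non-zero $x \in X_+$ and $x' \in X'_+$ it holds with some $t_0 \ge 0$.
	Then $(e^{tA})_{t \ge 0}$ is \emph{weakly eventually nonnegative}.
	It is \emph{individually} eventually nonnegative if $t_0$ can be chosen independently of $x'$,
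	and \emph{uniformly} eventually nonnegative if $t_0$ can be chosen independently of both $x$ and $x'$.

	Requiring strict inequality in~\eqref{eq:def} defines
	\emph{weak}, \emph{individual} and \emph{uniform eventual positivity}.
\end{definition}

By~\ref{fact:dual} below, the individual and uniform notions say that $e^{tA}x$ lies in $X_+$,
respectively in $\Int X_+$, for all $t \ge t_0$.
This is how they are phrased in~\cite{GH}.

\subsection*{Results and simplifications}

The main theorem of~\cite{GH} identifies the three kinds of eventual positivity
with each other and with a spectral condition.
It builds on a Perron--Frobenius theorem for weakly eventually nonnegative semigroups.
We prove both in full; they are Theorems~\ref{thm:positivity} and~\ref{thm:pf} here
and have the same numbers in~\cite{GH}.
Only the textbook facts listed in Section~\ref{sec:cones} are assumed.
The argument is simpler than that of~\cite{GH} in three respects.

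\begin{enumerate}[\upshape (1)]
	\item
	In~\cite{GH} the eigenvalue comes from comparing the resolvent at complex and at real points,
	the eigenvector from a Laurent expansion,
	and the dual eigenvector from applying all this to the dual semigroup.
	We read off all three from one real limit, formula~\eqref{eq:limit}.

	\item
	Geometric simplicity, dominance and algebraic simplicity each have their own proof in~\cite{GH}.
	We replace the three by the single statement that the hyperplane annihilated by the dual eigenvector
	contains no non-zero periodic point of the rescaled semigroup.

	\item
	Cones of operators are not needed.
	In~\cite{GH} the interior of such a cone is determined in order to obtain uniformity,
	and its dual cone in order to separate weak from individual eventual nonnegativity.
	We use a compact slice of $X_+$ for the first purpose and a $3 \times 3$ matrix for the second.
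\end{enumerate}

\subsection*{Related literature}

The order of the steps (eigenvectors, their strict positivity, convergence) is that of~\cite{GH},
and so is the idea of testing weak eventual positivity on a periodic boundary point.
The other tools are classical.
That a nonnegative function forces a singularity of its Laplace transform on the real axis
is the Pringsheim--Landau principle;
see~\cite{Schneider} for the role of Pringsheim's theorem in Perron--Frobenius theory.
Passing to a limit of normalized resolvents is a standard device for proving Krein--Rutman theorems,
see for instance~\cite[Section~2]{FGM}.
The splitting along the hyperplane in~(2) is pictured in~\cite[Section~3]{DGK}.
Our contribution to the two theorems is the economy with which these tools are combined.

On Banach lattices, Perron--Frobenius theorems are known for individually eventually nonnegative semigroups~\cite[Section~7]{DGK}
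and for weakly eventually nonnegative operators~\cite{Glueck}.
The recent lecture notes~\cite{ISem} present the lattice theory, with the standard cone of $\R^d$ in Chapter~2.
For general cones we know of no earlier proof of the two theorems besides the one in~\cite{GH}.

\subsection*{Organization of the article}

Section~\ref{sec:cones} fixes the notation,
and Section~\ref{sec:examples} contains the three-dimensional examples.
The two theorems are proved in Sections~\ref{sec:pf} and~\ref{sec:positivity},
which do not depend on Section~\ref{sec:examples}.

\section{Cones and matrix exponentials}
\label{sec:cones}

\subsection*{Notation and terminology}

Cones are convex and pointed, so $X_+ \cap (-X_+) = \{0\}$.
The dual cone $X'_+$ consists of the functionals in $X'$ that are nonnegative on $X_+$,
and $A'$ is the dual operator of $A$.
We fix a Euclidean norm on $X$ and use the induced operator norm.

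Eigenvalues may be complex.
The \emph{spectral bound} $s(A)$ is the largest of their real parts.
It is a \emph{dominant eigenvalue} if it is an eigenvalue and no other eigenvalue has real part $s(A)$.
Subtracting $s(A)$ from $A$ multiplies $e^{tA}$ by a positive number,
so in the proofs of both theorems we may assume that $s(A) = 0$.

\subsection*{Standard facts}

The first two facts are the usual consequences of the separation theorem,
see e.g.\ \cite[Section~2.6.1 and Exercise~2.31]{BV}.
The third is basic linear ODE theory.

\begin{enumerate}[\upshape (F1)]
	\renewcommand{\theenumi}{(F\arabic{enumi})}
	\renewcommand{\labelenumi}{\upshape\theenumi}
	\item\label{fact:span}
	Like $X_+$, the set $X'_+$ is a closed cone with non-empty interior.
	In particular, $X_+$ spans $X$ and $X'_+$ spans $X'$.

	\item\label{fact:dual}
	A vector $x$ lies in $X_+$ if and only if $\pair{x'}{x} \ge 0$ for all $x' \in X'_+$.
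	It lies in $\Int X_+$ if and only if $\pair{x'}{x} > 0$ for all non-zero $x' \in X'_+$.
	The same holds with the two cones interchanged.

	\item\label{fact:ode}
	Every square matrix $B$ satisfies $\norm{e^{tB}} \ge e^{t s(B)}$ for $t \ge 0$.
	If $s(B) < 0$, then $e^{tB} \to 0$ exponentially as $t \to \infty$,
	and $\int_0^\infty e^{tB} \dx t = -B^{-1}$.
\end{enumerate}

\section{Counterexamples in dimension three}
\label{sec:examples}

The three kinds of eventual nonnegativity are separated in \cite[Examples~3.1 and~3.3]{GH},
where it is left open whether the dimensions $4$ and $16$ of these examples can be lowered.
If $\dim X \le 2$, then $X_+$ is generated by a basis and $X'_+$ by the dual basis.
It then suffices to check~\eqref{eq:def} for finitely many pairs, so the three notions agree.
Hence the dimension in the following example is the least possible.

\begin{example}
	On $X = \R^3$ put $q(x) := x_1x_3 - x_2^2$ and
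	\[
		X_+ := \{x : x_1 \ge 0,\ x_3 \ge 0,\ q(x) \ge 0\},
		\qquad
		A := \begin{pmatrix} 0 & a & 0 \\ 0 & 0 & 1 \\ 0 & 0 & 0 \end{pmatrix},
		\quad a > 0 .
	\]
	Thus $X_+$ is the cone of positive semidefinite $2 \times 2$ matrices,
	a linear image of the ice cream cone.
	We claim that $(e^{tA})_{t \ge 0}$ is
	\begin{enumerate}[\upshape (a)]
		\item weakly, but not individually, eventually nonnegative if $a < 2$;
		\item individually, but not uniformly, eventually nonnegative if $a > 2$.
	\end{enumerate}
	Direct computation gives
	\begin{align}
		\label{eq:orbit}
		e^{tA}x &= \bigl(x_1 + atx_2 + \tfrac{a}{2}t^2x_3,\ x_2 + tx_3,\ x_3\bigr), \\
		\label{eq:q}
		q(e^{tA}x) &= q(x) + (a-2)\,t x_3 \bigl(x_2 + \tfrac{t}{2}x_3\bigr).
	\end{align}
	A vector $x \in X_+$ with $x_3 = 0$ also has $x_2 = 0$ and is fixed by the semigroup.
	So only initial values $x \in X_+$ with $x_3 > 0$ need attention.

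	(a)
	Let $x' = (\alpha,\beta,\gamma) \in X'_+$.
	As $(s^2,s,1) \in X_+$, we have $\alpha s^2 + \beta s + \gamma \ge 0$ for all $s \in \R$.
	Hence either $\alpha > 0$, or $\alpha = \beta = 0$ and $\gamma \ge 0$.
	By~\eqref{eq:orbit}, $\pair{x'}{e^{tA}x}$ is a polynomial in $t$
	with positive leading coefficient in the first case, and a nonnegative constant in the second.
	This proves weak eventual nonnegativity.
	However, for $x = (0,0,1)$ formula~\eqref{eq:q} gives $q(e^{tA}x) = (a-2)t^2/2 < 0$ for all $t > 0$.

	(b)
	By~\eqref{eq:q} we have $q(e^{tA}x) \ge 0$ for large $t$.
	Since the third coordinate of $e^{tA}x$ is positive, this means that $e^{tA}x \in X_+$.
	However, for each $t > 0$ the operator $e^{tA}$ sends $(t^2,-t,1) \in X_+$
	to a vector with first coordinate $(1 - \frac{a}{2})t^2 < 0$.
\end{example}

\begin{remark}
	The last computation also shows that, for $a > 2$, the dual orbit of $(1,0,0) \in X'_+$
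	stays outside $X'_+$ for all $t > 0$.
	So individual eventual nonnegativity can be lost under dualization already in dimension three;
	compare \cite[Example~3.6]{GH}.
\end{remark}

\section{Eigenvectors of weakly eventually nonnegative semigroups}
\label{sec:pf}

The following is \cite[Theorem~4.1]{GH}.

\begin{theorem}
	\label{thm:pf}
	If $(e^{tA})_{t \ge 0}$ is weakly eventually nonnegative, then $s(A)$ is an eigenvalue of $A$.
	More precisely, there are non-zero $u \in X_+$ and $u' \in X'_+$
	with $Au = s(A)u$ and $A'u' = s(A)u'$.
\end{theorem}

\begin{proof}
	Let $s(A) = 0$.
	For $r > 0$ put $R_r := (r-A)^{-1} = \int_0^\infty e^{-rt}e^{tA} \dx t$.
	If $x \in X_+$ and $x' \in X'_+$, then the continuous function $t \mapsto \pair{x'}{e^{tA}x}$
	is nonnegative outside a bounded interval.
	Monotone convergence therefore gives
	\begin{equation}
		\label{eq:limit}
		\lim_{r \downarrow 0} \pair{x'}{R_r x}
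		= \int_0^\infty \pair{x'}{e^{tA}x} \dx t \in (-\infty,\infty] .
	\end{equation}
	At least one of these limits equals $\infty$.
	Otherwise, by~\ref{fact:span}, every matrix entry of $e^{tA}$ would be integrable over $[0,\infty)$,
	although $\norm{e^{tA}} \ge 1$ for all $t \ge 0$.
	Hence $\norm{R_r} \to \infty$ as $r \downarrow 0$.

	Let $Q$ be a limit point of $R_r/\norm{R_r}$ as $r \downarrow 0$; it has norm $1$.
	Dividing $AR_r = R_rA = rR_r - \id$ by $\norm{R_r}$ shows that $AQ = QA = 0$.
	Since no limit in~\eqref{eq:limit} equals $-\infty$,
	we have $\pair{x'}{Qx} \ge 0$ for all $x \in X_+$ and $x' \in X'_+$.
	By~\ref{fact:dual}, $Q$ preserves $X_+$ and $Q'$ preserves $X'_+$.
	By~\ref{fact:span}, there are $x \in X_+$ and $x' \in X'_+$ with $\pair{x'}{Qx} \neq 0$.
	Take $u := Qx$ and $u' := Q'x'$.
\end{proof}

\section{Characterization of eventual positivity}
\label{sec:positivity}

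We come to the main result, \cite[Theorem~5.1]{GH}.

\begin{theorem}
	\label{thm:positivity}
	The following are equivalent.
	\begin{enumerate}[\upshape (i)]
		\item $(e^{tA})_{t \ge 0}$ is uniformly eventually positive.
		\item $(e^{tA})_{t \ge 0}$ is individually eventually positive.
		\item $(e^{tA})_{t \ge 0}$ is weakly eventually positive.
		\item $s(A)$ is a dominant, geometrically simple eigenvalue of $A$,
		and there are $u \in \Int X_+$ and $u' \in \Int X'_+$ with
		$\ker(s(A)-A) = \R u$ and $\ker(s(A)-A') = \R u'$.
		\item In addition to {\upshape(iv)}, the eigenvalue $s(A)$ is algebraically simple.
	\end{enumerate}
\end{theorem}

\begin{proof}
	Let $s(A) = 0$.
	The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (v)$\Rightarrow$(iv) are trivial.
	For the remaining two, note that any $u \in \ker A$ and $u' \in \ker A'$ with $\pair{u'}{u} = 1$
	give an $A$-invariant splitting
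	\begin{equation}
		\label{eq:split}
		X = \R u \oplus H, \qquad A = 0 \oplus A_H, \qquad \text{where } H := \ker u' .
	\end{equation}

	``(iii)$\Rightarrow$(v)''
	Take $u$ and $u'$ from Theorem~\ref{thm:pf}.
	For non-zero $x \in X_+$ and $x' \in X'_+$ and large $t$,
	\[
		\pair{x'}{u} = \pair{x'}{e^{tA}u} > 0
		\qquad \text{and} \qquad
		\pair{u'}{x} = \pair{u'}{e^{tA}x} > 0 .
	\]
	So $u$ and $u'$ are interior points of their cones, and we may normalize $\pair{u'}{u} = 1$.
	It suffices to show that $A_H$ has no eigenvalue in $i\R$, zero included.
	Indeed, by~\eqref{eq:split} the eigenvalue $0$ of $A$ is then dominant and algebraically simple,
	so that $\ker A$ and $\ker A'$ are one-dimensional.

	Suppose that $i\tau \in i\R$ is an eigenvalue of $A_H$, and choose $p > 0$ with $e^{ip\tau} = 1$.
	The real or the imaginary part of an eigenvector is a non-zero $z \in H$ with $e^{pA}z = z$.
	As $\pair{u'}{z} = 0$, we have $z \notin X_+$.
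	The segment from $u$ to $z$ thus contains a boundary point $x$ of $X_+$,
	and $x \neq 0$ because $u$ and $z$ are linearly independent.
	By~\ref{fact:dual}, some non-zero $x' \in X'_+$ vanishes at $x$.
	But $e^{pA}$ fixes the whole segment, so $\pair{x'}{e^{npA}x} = 0$ for all $n \in \N$.
	This contradicts~(iii).

	``(iv)$\Rightarrow$(i)''
	By~\ref{fact:dual} we may again normalize $\pair{u'}{u} = 1$.
	The operator $A_H$ is injective since $\ker A = \R u$.
	By dominance, all its eigenvalues therefore have negative real part, and $e^{tA_H} \to 0$.
	The functional $u'$ has a positive minimum on the unit vectors of $X_+$, so the slice
	\[
		S := \{x \in X_+ : \pair{u'}{x} = 1\} \subseteq u + H
	\]
	is bounded, and each non-zero vector in $X_+$ is a positive multiple of a point of $S$.
	As $t \to \infty$,
	\[
		e^{tA}x = u + e^{tA_H}(x-u) \longrightarrow u \in \Int X_+
		\qquad \text{uniformly for } x \in S .
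	\]
	Hence $e^{tA}S \subseteq \Int X_+$ for all large $t$, which is~(i).
\end{proof}

\end{document}
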